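\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inti}{int}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Wh}{Wh}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bfL}{\mathbf{L}}
\newcommand{\call}{\mathcal{L}}
\newcommand{\GTOP}{\mathrm{G}/\mathrm{TOP}}
\newcommand{\BTOP}{\mathrm{BTOP}}
\newcommand{\dd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
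\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\title{Spheres at infinity and classical surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bartels, L\"uck and Weinberger showed that every torsion-free hyperbolic
group with boundary $S^{n-1}$, $n \ge 6$, is the fundamental group of a
closed aspherical $n$-manifold. We give a proof in which the theory of
homology manifolds is replaced by an elementary computation of a
signature. It also covers $n = 5$.
\end{abstract}

\maketitle

\section*{Introduction}

The universal covering of a closed negatively curved $n$-manifold is
compactified to a disk by the boundary of its fundamental group.
Gromov~\cite[page~192]{Gromov93} asked whether, conversely, a sphere at
infinity forces a torsion-free hyperbolic group to come from a closed
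aspherical manifold. For $n \ge 6$ the following answer is the main
theorem of Bartels-L\"uck-Weinberger~\cite{BLW}.

\begin{theoremA*}
For a torsion-free hyperbolic group $G$ and an integer $n \ge 5$ these
two conditions are equivalent:
\begin{enumerate}
\item $\dd G \cong S^{n-1}$;
\item $G$ is the fundamental group of a closed aspherical topological
      manifold $M$ for which there are homeomorphisms
      $\wt M \cong \IR^n$ and $\wt M \cup \dd G \cong D^n$.
\end{enumerate}
\end{theoremA*}

The proof in~\cite{BLW} first realizes $BG$ by an ANR homology manifold
with the disjoint disk property, using the work of
Bryant-Ferry-Mio-Weinberger~\cite{BFMW}. It then computes Quinn's
resolution obstruction~\cite{Quinn} and applies the recognition theorem
of Edwards and Quinn. The construction in~\cite{BFMW} has since been
found to need a Euclidean reduction of the Spivak fibration as further
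input~\cite{BFMWerr, HLWW}. Ferry-L\"uck-Weinberger~\cite{FLW} treat
products $BG \times N$ when $\dd G \cong S^2$, again by way of homology
manifolds. They mention, without details, that their method gives
Theorem~A for $n = 5$.

The proof below uses no homology manifolds, no resolution or disjoint
disk theorem, and no bounded or controlled surgery theory. It shares
with~\cite{BLW} the Farrell-Jones Conjecture for hyperbolic groups, the
compactification of Bestvina-Mess, classical topological surgery, and
the Ferry-Seebeck theorem, which serves only to identify the disk at the
end. The one substantial addition is Phillips' theorem on submersions of
open manifolds.

The argument runs as follows. The action on $\dd G$ yields a degree one
normal map to $BG$. By the Farrell-Jones Conjecture its surgery
obstruction can be removed up to one integer. After multiplying by
$\CP^2$ it can be removed entirely, and the integer reappears in the
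first Pontrjagin class of the resulting manifold. The next result shows
that it is zero.

\begin{theoremB*}
Let $G$ be a torsion-free hyperbolic group with $\dd G \cong S^{n-1}$,
$n \ge 5$. If $\varphi \colon BG \times \CP^2 \to N$ is a homotopy
equivalence to a closed topological manifold, then the first Hirzebruch
class of $N$ satisfies
\[
\langle \call_1(N), \varphi_*[\CP^2] \rangle = 1 .
\]
\end{theoremB*}

To prove it we map $\wt N$ to $\IR^n$ and pull it back along a submersion
$Y \times \IR \to \IR^n$, where $Y$ is closed and has non-zero signature.
This turns the number in question into the signature of a hypersurface,
which can be read off from a cohomology ring.

Several of the ideas are borrowed. The reduction to one integer is known,
see~\cite[\S 25]{Ranicki92} and~\cite{FLW}; the integer is Quinn's
obstruction in algebraic form, and the use of $\CP^2$ is the familiar
periodicity trick. Proposition~\ref{prop:signature} is a case of the
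controlled invariance of signatures, which is known from bounded surgery
and index theory~\cite{FP, PRW}. Our direct proof is modelled on the
proofs of the topological invariance of rational Pontrjagin classes by
Novikov~\cite{Novikov66} and Gromov~\cite{Gromov96}. Novikov uses a torus
in $\IR^n$, and Gromov a hypersurface carrying a flat bundle of non-zero
signature. We know of no earlier use of Phillips' theorem in their place.

We obtain no manifolds for $n \le 4$. For $n = 3$ the problem is Cannon's
conjecture, a proof of which is announced in~\cite{OpenAI}. We do not
treat the second result of~\cite{BLW}, on groups with homeomorphic
boundaries.

\section{Surgery}

Manifolds are topological unless called smooth. We take
from~\cite{KS} topological transversality, the rational Hirzebruch class
$\call = 1 + \call_1 + \cdots$ of Euclidean bundles, and the signature
theorem. Throughout, $F := \CP^2$.

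Let $\bfL$ be the $4$-periodic quadratic $L$-theory spectrum of $\IZ$.
Its zeroth space $\Omega^\infty \bfL$ has $\pi_0 = \IZ$ and base point
component $\GTOP$, and periodicity identifies $\Omega^\infty\bfL$ with
$\Omega^4(\GTOP)$. A closed manifold $M$ has a fundamental class
$[M]_{\bfL}$ with coefficients in the connective symmetric $L$-theory
ring spectrum, over which $\bfL$ is a module. This class lifts the
ordinary fundamental class and is compatible with products. All homology
groups with $L$-theory coefficients, and all Wall groups, are twisted by
the orientation character~\cite[Appendix~A]{Ranicki92}. We suppress the
twist from the notation.

\begin{theorem}[Bartels-L\"uck-Reich~\cite{BLR}, Bartels-L\"uck~\cite{BL}]
\label{thm:FJ}
If $G$ is torsion-free and hyperbolic, then $\Wh(G) = 0$ and the assembly
map $A \colon H_j(BG;\bfL) \to L_j(\IZ G)$ is bijective for all $j$ and
all orientation characters.
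\end{theorem}

The decoration of $L_j(\IZ G)$ does not matter here, since
$\wt K_0(\IZ G)$ and the negative $K$-groups vanish as well. Next we
collect the classical facts that we need.

\begin{theorem}\label{thm:surgery}
Let $P$ be a connected finite Poincar\'e complex of dimension $m \ge 5$
with fundamental group $\pi$, where $\Wh(\pi) = 0$. Let
$f \colon M \to P$ be a degree one normal map with target bundle $\nu$
and surgery obstruction $\theta(f) \in L_m(\IZ\pi)$. Put
$[P]_f := f_*[M]_{\bfL}$.
\begin{enumerate}
\item \label{surg:main}
      If $\theta(f) = 0$, there is a homotopy equivalence from a closed
      manifold $N$ to $P$ which pulls $\nu$ back to the stable normal
      bundle of $N$.
\item \label{surg:period}
      $\theta(f \times \id_F)$ is the image of $\theta(f)$ under
      periodicity.
\item \label{surg:duality}
      The map $- \cap [P]_f \colon H^0(P;\bfL) \to H_m(P;\bfL)$ is
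      bijective.
\item \label{surg:formula}
      Every $y \in [P,\GTOP]$ determines a degree one normal map $f_y$ to
      $P$ with target bundle $\nu \oplus \zeta(y)$ and
      \[
      \theta(f_y) = \theta(f) + A(y \cap [P]_f).
      \]
      Here $\zeta \colon \GTOP \to \BTOP$ is, up to sign, the canonical
      map.
\end{enumerate}
\end{theorem}

For (\ref{surg:main}) and (\ref{surg:period})
see~\cite[Theorems~3.2 and~9.9]{Wall} together with~\cite{KS}. Assertion
(\ref{surg:duality}) follows from ordinary Poincar\'e duality and the
Atiyah-Hirzebruch spectral sequence, because $[P]_f$ lifts $[P]$. For
$f = \id_M$, assertion (\ref{surg:formula}) identifies the surgery
obstruction map with the assembly map~\cite[\S 18]{Ranicki92}. In general
one composes $f$ with the normal map to $M$ classified by $f^*y$ and uses
that surgery obstructions add under
composition~\cite[Proposition~4.3]{Ranicki80}. See also~\cite{KMM}.

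\begin{proposition}\label{prop:criterion}
Let $G$ be a torsion-free hyperbolic group and let $X$ be a finite model
for $BG$ that is a Poincar\'e complex of dimension $n \ge 5$. Assume that
\begin{itemize}
\item the Spivak fibration of $X$ reduces to a Euclidean bundle;
\item $\langle \call_1(N), \varphi_*[F] \rangle = 1$ for every homotopy
      equivalence $\varphi \colon X \times F \to N$ to a closed manifold.
\end{itemize}
Then $X$ has the homotopy type of a closed $n$-manifold.
\end{proposition}

\begin{proof}
The first assumption and transversality give a degree one normal map
$f \colon M \to X$. By Theorems~\ref{thm:FJ}
and~\ref{thm:surgery}~(\ref{surg:duality}) there is
$x \in H^0(X;\bfL) = [X,\Omega^\infty\bfL]$ with
\begin{equation}\label{eq:x}
\theta(f) + A(x \cap [X]_f) = 0 .
\end{equation}
Let $k \in \pi_0(\bfL) = \IZ$ be the component into which $x$ maps. If
$k = 0$, then $x \in [X,\GTOP]$ and $\theta(f_x) = 0$, and we are done by
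Theorem~\ref{thm:surgery}~(\ref{surg:main}). So we must show that $k=0$.

Periodicity turns $x$ into a class
$x' \in H^{-4}(X;\bfL) = [X,\Omega^4(\GTOP)]$. Choose a degree one map
$\mu \colon F \to S^4$ and let $y$ be the composite
\[
X \times F \xrightarrow{\id \times \mu} X \times S^4 \longrightarrow \GTOP
\]
of $\id \times \mu$ with the adjoint of $x'$. Thus $y = x' \times \mu$,
where $\mu$ is viewed as a stable cohomotopy class. Since
$\langle \mu,[F]_{\bfL} \rangle = 1$, the projection to $X$ sends
$y \cap ([X]_f \times [F]_{\bfL})$ to $x' \cap [X]_f$. It also induces an
isomorphism of fundamental groups. Hence
Theorem~\ref{thm:surgery}~(\ref{surg:formula}) gives
\[
\theta\bigl((f \times \id_F)_y\bigr)
 = \theta(f \times \id_F) + A(x' \cap [X]_f).
\]
By Theorem~\ref{thm:surgery}~(\ref{surg:period}) this is the image
of~\eqref{eq:x} under periodicity, so it vanishes.

We obtain a closed manifold $N$ and a homotopy equivalence
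$\varphi \colon X \times F \to N$ such that the stable normal bundle of
$N$ pulls back on $\{\ast\} \times F$ to $\nu_F \oplus \zeta(y)|_F$.
Therefore
\[
\langle \call_1(N), \varphi_*[F] \rangle
 = 1 - \langle \call_1(\zeta(y)|_F), [F] \rangle ,
\]
and the last term is zero by the second assumption. The restriction
$y|_F$ is $\mu$ followed by $k$ times a generator of
$\pi_4(\GTOP) = \IZ$. As $\zeta$ is a rational equivalence and $\call_1$
detects $\pi_4(\BTOP) \otimes \IQ$, we conclude that $k = 0$.
\end{proof}

\section{Signatures and submersions}

Let $U$ be an oriented manifold and $t \colon U \to \IR$ a map with
compact zero set. The generator of $H^1(\IR,\IR \setminus \{0\})$ pulls
back to a class in $H^1_c(U)$, and we write $z(t) \in H_{\dim U - 1}(U)$
for its Poincar\'e dual. If $t$ is transverse to $0$, this is the
fundamental class of $t^{-1}(0)$. It is unchanged by homotopies of $t$
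whose zeros stay in a compact set. A proper map
$\gamma \colon U_0 \to U$ of degree one satisfies
$\gamma_* z(t\gamma) = z(t)$.

The signature of a symmetric form of finite rank is that of its
non-degenerate quotient. It does not change when the form is pulled back
along a surjection. The following lemma goes back to
Novikov~\cite{Novikov65}.

\begin{lemma}\label{lem:novikov}
If $\dim U = 4k+1 \ge 9$, then the form
$(a,b) \mapsto \langle a \cup b, z(t) \rangle$ on $H^{2k}(U;\IR)$ has
finite rank and signature $\langle \call_k(U), z(t) \rangle$.
\end{lemma}

\begin{proof}
We may assume that $Z := t^{-1}(0)$ is a closed bicollared hypersurface.
It divides $U$ into manifolds $U_+$ and $U_-$ with boundary $Z$, and
$\sign Z = \langle \call_k(U), z(t) \rangle$. Give
$H := H^{2k}(Z;\IR)$ the intersection form, and let $A_\pm \subseteq H$ be
the image of $H^{2k}(U_\pm;\IR)$. By the Mayer-Vietoris sequence the
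image of $H^{2k}(U;\IR)$ is $A_+ \cap A_-$. So we have to show that
$A_+ \cap A_-$ has the same signature as $H$.

Put $K_\pm := A_\pm^\perp$. A class lies in $K_\pm$ if and only if its
Poincar\'e dual vanishes in $H_{2k}(U_\pm;\IR)$. By Lefschetz duality
this means that it extends to a compactly supported class on $U_\pm$. The
product of two such classes is zero on $[Z]$, because $[Z]$ bounds the
locally finite fundamental class of $U_\pm$. Thus the form vanishes on
$K_+$ and on $K_-$. Its pullback to $K_+ \oplus K_-$ therefore changes
sign under $(a,b) \mapsto (a,-b)$, and so $K := K_+ + K_-$ has signature
zero.

The subspace $R := K \cap K^\perp$ is isotropic, and $R^\perp/R$ is the
orthogonal sum of $K/R$ and $K^\perp/R$. Hence
$\sign H = \sign K + \sign K^\perp = \sign (A_+ \cap A_-)$.
\end{proof}

Phillips' theorem~\cite{Phillips} states that a smooth manifold without
compact components admits a submersion to $\IR^n$ if it carries $n$
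everywhere linearly independent vector fields.

\begin{lemma}\label{lem:submersion}
For $n \ge 1$ there are a closed connected oriented smooth $4n$-manifold
$Y$ with $\sign Y \ne 0$ and a submersion
$s \colon V := Y \times \IR \to \IR^n$.

Moreover, if $t \colon V \to \IR$ denotes the projection, there are
$\e > 0$ and a continuous family of homeomorphisms $\lambda_u$ of $V$,
indexed by the vectors $u \in \IR^n$ with $|u| \le \e$, such that
$\lambda_0 = \id$, $\lambda_{-u} = \lambda_u^{-1}$,
$|t\lambda_u - t| < 1$, and
\[
s(\lambda_u v) = s(v) + u \quad \text{whenever } |t(v)| \le 2 .
\]
\end{lemma}

\begin{proof}
The connected sum of two copies of $\CP^2$ and two copies of
$S^1 \times S^3$ has signature $2$ and Euler characteristic $0$, so it
has a nowhere vanishing vector field. Its $n$-th power $Y$ has signature
$2^n$ and $n$ independent vector fields. Phillips' theorem provides $s$.

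Choose compactly supported vector fields $\xi_1,\dots,\xi_n$ on $V$ that
lift the coordinate fields of $\IR^n$ on $Y \times [-3,3]$. Let
$\lambda_u$ be the time one map of $\sum u_i\xi_i$, and take $\e$ small.
\end{proof}

The next lemma is the standard passage from control at the boundary
sphere to bounded control, compare~\cite{ACFP}. We call a map
$h \colon \inti D^n \times F \to \inti D^n$ \emph{controlled} if it
extends continuously to $D^n \times F \to D^n$ by $h(x,y) = x$ for
$x \in S^{n-1}$.

\begin{lemma}\label{lem:radial}
If $h$ is controlled and $\e > 0$, there is a homeomorphism
$\kappa \colon \inti D^n \to \IR^n$ with
$|\kappa h(x,y) - \kappa(x)| \le \e$ for all $x$ and $y$.
\end{lemma}

\begin{proof}
Write $x' = h(x,y)$. By compactness we can choose inductively radii
$0 = r_0 < r_1 < \cdots$ tending to $1$ such that for $j \ge 1$ and all
$(x,y)$:
\begin{itemize}
\item if one of $|x|$, $|x'|$ is at most $r_{j-1}$, the other is less
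      than $r_j$;
\item if $|x| \ge r_j$, the unit vectors $x/|x|$ and $x'/|x'|$ have
      distance at most $1/j$.
\end{itemize}
Let $\kappa_0 \colon \inti D^n \to \IR^n$ be a radial homeomorphism
taking radius $r_j$ to radius $j$. If $r_j \le |x| < r_{j+1}$ with
$j \ge 1$, then $r_{j-1} < |x'| < r_{j+2}$, and so
$|\kappa_0(x') - \kappa_0(x)| \le 2 + (j+1)/j \le 4$. If $|x| < r_1$,
then $|x'| < r_2$ and the distance is at most $3$. Take
$\kappa := (\e/4)\kappa_0$.
\end{proof}

\begin{proposition}\label{prop:signature}
Let $W$ be a connected orientable $(n+4)$-manifold. Consider maps
\[
\inti D^n \times F \xrightarrow{\;g\;} W
\xrightarrow{\;p = (p_1,p_2)\;} \inti D^n \times F
\]
such that $p$ is proper, $p_1 g$ is controlled, and $p_2 g$ is homotopic
to the projection. Then $\langle \call_1(W), g_*[F] \rangle = 1$.
\end{proposition}

\begin{proof}
Take the data of Lemma~\ref{lem:submersion}. By Lemma~\ref{lem:radial} we
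can identify $\inti D^n$ with $\IR^n$ in such a way that
\[
\Delta(x,y) := p_1 g(x,y) - x
\]
has norm at most $\e$. Then $pg$ is properly homotopic to the identity.
Hence $g$ is proper, and has degree one for a suitable orientation of
$W$.

\emph{The pullback.} Put $V' := Y \times (-2,2)$ and
\begin{align*}
U   &:= \{ (v,w) \in V' \times W \mid s(v) = p_1(w) \}, \\
U_0 &:= \{ (v,x,y) \in V' \times \IR^n \times F \mid s(v) = p_1g(x,y) \}.
\end{align*}
Cover $V'$ by oriented charts $\IR^{3n+1} \times O$, with
$O \subseteq \IR^n$ open, in which $s$ is the projection. Over such a
chart $U$ is $\IR^{3n+1} \times p_1^{-1}(O)$ and $U_0$ is
$\IR^{3n+1} \times (p_1g)^{-1}(O)$. So both are oriented manifolds of
dimension $4n+5$. The map
\[
\gamma \colon U_0 \to U, \quad (v,x,y) \mapsto (v,g(x,y))
\]
is $\id \times g$ in these charts, so it is proper of degree one. We also
write $t$ for the function $t(v)$ on $U$ and on $U_0$. On both it is a
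proper map to $(-2,2)$, since $Y$ is compact and $p_1$, $p_1g$ are
proper.

For $(v,w) \in U$ and $|u| < \e$ the point $(\lambda_u v,w)$ determines
$u = s(\lambda_u v) - p_1(w)$, and hence $v$. By invariance of domain
these points form a product neighborhood of $U$ in $V \times W$.
Consequently
\begin{equation}\label{eq:L}
\call(U) = \bigl(\call(V) \times \call(W)\bigr)|_U .
\end{equation}

\emph{The class $z(t)$.} Define $t_0 \colon U_0 \to \IR$ by
$t_0(v,x,y) := t(\lambda_{-\Delta(x,y)} v)$. Since $|t_0 - t| < 1$, the
linear homotopy from $t$ to $t_0$ has its zeros in the compact set
$\{|t| \le 1\}$. Thus $z(t) = z(t_0)$ in the homology of $U_0$. The map
\[
Y \times (-1,1) \times F \to \{|t_0| < 1\} \subseteq U_0, \quad
(v,y) \mapsto \bigl(\lambda_{\Delta(s(v),y)} v,\, s(v),\, y\bigr)
\]
is a homeomorphism, with inverse
$(v,x,y) \mapsto (\lambda_{-\Delta(x,y)} v, y)$, and it identifies $t_0$
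with the middle coordinate. Restrict it to $Y \times \{0\} \times F$ and
compose with $\gamma$. This gives
\[
j \colon Y \times F \to U, \quad
(v,y) \mapsto \bigl(\lambda_{\Delta(s(v),y)} v,\, g(s(v),y)\bigr),
\]
where $Y = Y \times \{0\}$. Because $\gamma$ has degree one, we have
$z(t) = \pm j_*[Y \times F]$ in the homology of $U$. Reversing the
orientation of $U$ if necessary, we may assume that the sign is $+$.

\emph{The signature.} As a map to $V \times W$, the map $j$ is homotopic
to $(v,y) \mapsto (v,g(0,y))$: scale both $\Delta$ and $s$ to zero. It
follows that $\pr_Y \times p_2 \colon U \to Y \times F$ is a left
homotopy inverse of $j$, so $j^*$ is surjective. The form in
Lemma~\ref{lem:novikov} is the pullback under $j^*$ of the intersection
form of $Y \times F$, and hence has signature
$\sign (Y \times F) = \sign Y$. Using that lemma, \eqref{eq:L} and the
homotopy just described, we get
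\[
\sign Y = \langle \call(U), j_*[Y \times F] \rangle
 = \langle \call_n(Y),[Y] \rangle \cdot \langle \call_1(W), g_*[F] \rangle
 = \sign Y \cdot \langle \call_1(W), g_*[F] \rangle .
\]
Now divide by $\sign Y$.
\end{proof}

\section{Hyperbolic groups and their boundaries}

Let $G$ be a torsion-free hyperbolic group. It acts freely and
cocompactly on its Rips complex $\wt X$, which is contractible once the
Rips parameter is large. After subdivision, $X := \wt X/G$ is a finite
simplicial model for $BG$. The action extends to
$\ol X := \wt X \cup \dd G$.

\begin{theorem}[Bestvina-Mess~{\cite[Theorem~1.2 and Corollary~1.3]{BM}}]
\label{thm:BM}
For a large Rips parameter, $\ol X$ is a compact metrizable absolute
retract and $\dd G$ is a $Z$-set in it. That is, there is a homotopy
$H_\tau \colon \ol X \to \ol X$ with $H_0 = \id$ and
$H_\tau(\ol X) \subseteq \wt X$ for $\tau > 0$. Furthermore,
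$H^i(G;\IZ G)$ is the reduced \v{C}ech cohomology of $\dd G$ in degree
$i-1$.
\end{theorem}

If a sequence in $\wt X$ converges to $z \in \dd G$, so does every
sequence at bounded distance from it. Since the action is cocompact, this
has the following consequence.
\begin{equation}\label{eq:extend}
\parbox{0.85\textwidth}{For a compact space $C$ with trivial action,
every $G$-map $\wt X \times C \to \wt X$ extends continuously to
$\ol X \times C \to \ol X$ by $(z,c) \mapsto z$ for $z \in \dd G$.}
\end{equation}

If $\dd G \cong S^{n-1}$, then $G$ is a Poincar\'e duality group of
dimension $n$ by Theorem~\ref{thm:BM}, so $X$ is a Poincar\'e complex of
dimension $n$~\cite{JW}. It is a familiar idea that the sphere at
infinity can stand in for the tangent sphere, compare~\cite{FW}. The
proof of the following version is the usual description of the Spivak
fibration by duality, compare~\cite{Klein}.

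\begin{proposition}\label{prop:spivak}
If $\dd G \cong S^{n-1}$, then the sphere bundle
$\wt X \times_G \dd G \to X$ is a stable inverse of the Spivak fibration.
In particular, the Spivak fibration reduces to a Euclidean bundle.
\end{proposition}

\begin{proof}
Let $Q$ be a compact regular neighborhood of $X$ in $\IR^m$, with $m$
large. Let $\pi \colon \wt Q \to Q$ be the universal covering, with its
flat path metric. By~\cite{Spivak} we have $\dd\wt Q \simeq S^{m-n-1}$,
and the Spivak fibration is $\wt X \times_G \dd\wt Q \to X$. As $\wt Q$
and $\ol X$ are contractible, the Whitney sum of the two fibrations is
represented by the bundle of pairs over $X$ associated to the $G$-pair
\[
(\wt Q,\dd\wt Q) \times (\ol X,\dd G) \simeq (D^m,S^{m-1}).
\]
A spherical fibration is stably trivial if its Thom space has a map to a
sphere that is of degree $\pm 1$ on each fiber. So it suffices to find a
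$G$-invariant map $\delta$ of degree $\pm 1$ from this pair to
$(S^m,\ast)$.

Choose $\eta > 0$ smaller than the distance from $X$ to $\dd Q$, and view
$S^m$ as the $\eta$-ball in $\IR^m$ modulo its boundary. Put
$\delta(a,b) := \pi(a) - \pi(b)$ if $b \in \wt X$ and $d(a,b) < \eta$,
and $\delta(a,b) := \ast$ otherwise. This map is $G$-invariant. It is
continuous, and constant near
$\dd\wt Q \times \ol X \cup \wt Q \times \dd G$. It pulls the generator
of $H^m(S^m,\ast)$ back to the restriction of the Thom class of the
diagonal of $\wt Q$. The slant product with this class is therefore the
Lefschetz duality isomorphism followed by restriction,
\[
H_{m-n}(\wt Q,\dd\wt Q) \cong H^n_c(\wt Q) \to H^n_c(\wt X)
 = H^n(\ol X,\dd G).
\]
The restriction is bijective, since $\wt X \subset \wt Q$ is a proper
homotopy equivalence. Hence $\delta$ has degree $\pm 1$.

Finally, the fiberwise open cone on $\wt X \times_G \dd G$ is an
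$\IR^n$-bundle, and its stable inverse is the required reduction.
\end{proof}

\begin{proof}[Proof of Theorem~B]
Identify $\dd G$ with $S^{n-1}$. Both $\ol X$ and $D^n$ are absolute
retracts, so the identity of $S^{n-1}$ extends to maps
$\alpha_0 \colon \ol X \to D^n$ and $\beta_0 \colon D^n \to \ol X$. Using
a metric $d$ on $\ol X$, set
\[
\alpha(b) := \frac{\alpha_0(b)}{1 + d(b,\dd G)}, \qquad
\beta(x) := H_{1-|x|}(\beta_0(x)).
\]
These maps are again the identity on $S^{n-1}$, and they restrict to
proper maps $\alpha \colon \wt X \to \inti D^n$ and
$\beta \colon \inti D^n \to \wt X$.

Let $\psi \colon N \to X \times F$ be a homotopy inverse of $\varphi$.
Choose lifts $\wt\varphi$ and $\wt\psi$ to the universal coverings such
that $\wt\psi\wt\varphi$ is $G$-homotopic to the identity of
$\wt X \times F$. The lifts are proper, and $W := \wt N$ is orientable.
Put
\[
g := \wt\varphi \circ (\beta \times \id_F), \qquad
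p := (\alpha \times \id_F) \circ \wt\psi .
\]
Then $p$ is proper and $p_2g$ is homotopic to the projection.
Applying~\eqref{eq:extend} to the first component of $\wt\psi\wt\varphi$
shows that $p_1g$ is controlled. Since $\call_1(W)$ is pulled back from
$N$, Proposition~\ref{prop:signature} gives
$\langle \call_1(N),\varphi_*[F] \rangle
 = \langle \call_1(W), g_*[F] \rangle = 1$.
\end{proof}

It remains to identify the compactification. Here we proceed essentially
as in~\cite{BLW}. Let $M$ be a closed aspherical manifold with
fundamental group $G$, where $\dd G$ is for the moment arbitrary. Choose
inverse $G$-homotopy equivalences $a \colon \wt M \to \wt X$ and
$b \colon \wt X \to \wt M$. The compactification
$\ol M = \wt M \cup \dd G$ is the compact metrizable space, containing
$\wt M$ as a dense open subset, in which a sequence $x_i \in \wt M$
converges to $z \in \dd G$ exactly when $a(x_i)$ does.

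\begin{lemma}\label{lem:local}
Let $z \in \dd G$.
\begin{enumerate}
\item \label{local:LCC}
      Every neighborhood $O$ of $z$ in $\ol M$ contains a neighborhood
      $O'$ such that all maps $S^k \to O' \cap \wt M$, $k \ge 0$, are
      nullhomotopic in $O \cap \wt M$.
\item \label{local:contr}
      $\ol M \setminus \{z\}$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
As in~\eqref{eq:extend}, the maps $a$ and $b$ and a $G$-homotopy $J$ from
$\id$ to $ba$ extend continuously by the identity on $\dd G$.

(\ref{local:LCC}) We may take $O$ open. Since $\ol X$ is locally
contractible, $z$ has a neighborhood $\Omega$ that contracts in
$b^{-1}(O)$. Choose $O' \subseteq a^{-1}(\Omega)$ so small that
$J(O' \times [0,1]) \subseteq O$. For a map
$\sigma \colon S^k \to O' \cap \wt M$, the sphere $a\sigma$ bounds a disk
in $b^{-1}(O)$. Push this disk into $\wt X$ by $H_\tau$ with $\tau$
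small, and add the track of its boundary. Then apply $b$. This contracts
$ba\sigma$ in $O \cap \wt M$, and $J$ joins $ba\sigma$ to $\sigma$ there.

(\ref{local:contr}) The homotopy $J$ followed by $bH_\tau a$ deforms
$\ol M \setminus \{z\}$ within itself into the contractible space
$\wt M$.
\end{proof}

\begin{theorem}[Ferry-Seebeck~{\cite[Theorem~5]{Ferry}}]\label{thm:FS}
Let $n \ge 5$. Suppose that a compact metrizable space $E$ is the
disjoint union of a dense open $n$-manifold $E_0$ and an $(n-1)$-manifold
$S$. Suppose also that every neighborhood $O$ in $E$ of a point of $S$
contains a neighborhood $O'$ of that point such that all maps
$S^k \to O' \cap E_0$, $0 \le k \le n-1$, are nullhomotopic in
$O \cap E_0$. Then $E$ is an $n$-manifold with boundary $S$.
\end{theorem}

\begin{proof}[Proof of Theorem~A]
Assume (i). Proposition~\ref{prop:spivak} and Theorem~B verify the two
assumptions of Proposition~\ref{prop:criterion}. So there is a closed
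$n$-manifold $M \simeq BG$. By Lemma~\ref{lem:local}~(\ref{local:LCC})
and Theorem~\ref{thm:FS}, $\ol M$ is a compact manifold with boundary
$\dd G \cong S^{n-1}$. It is contractible because its interior is.
Attaching an $n$-disk gives a homotopy sphere, which is homeomorphic to
$S^n$ by the Poincar\'e Conjecture in dimensions $\ge 5$~\cite{Newman}.
In this sphere $\dd G$ is bicollared, so $\ol M \cong D^n$ by the
generalized Schoenflies theorem~\cite{Brown}. Passing to interiors gives
$\wt M \cong \IR^n$.

Assume (ii) and choose a homeomorphism $\ol M \to D^n$. Points of $\wt M$
have Euclidean neighborhoods, so they go to interior points. Points of
$\dd G$ have contractible complement by
Lemma~\ref{lem:local}~(\ref{local:contr}), so they go to boundary points.
Hence $\dd G \cong S^{n-1}$.
\end{proof}

\begin{remark}
In~\cite{BLW} Theorem~\ref{thm:FS} is applied only for $n \ge 6$. The
instance used above has a second proof, valid for all $n \ge 5$. By
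Lemma~\ref{lem:local}~(\ref{local:LCC}) and~\cite[Proposition~2.1]{BM},
$\ol M$ is an ANR containing $\dd G$ as a $Z$-set. Then
$\ol M \cup_{\dd G} D^n$ is a manifold by~\cite{AG}, and $\dd G$ is
locally flat in it by~\cite{Daverman}.
\end{remark}

\section{Open questions}

The method leaves two known problems untouched.
\begin{enumerate}
\item Is Theorem~A true for $n = 4$?
\item Does Theorem~B hold for every hyperbolic Poincar\'e duality group,
      whatever its boundary? The proof uses that $\dd G$ is a sphere in
      order to compare $\wt X$ with $\IR^n$.
\end{enumerate}

\end{document}
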